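# Generating arbitrary non-classical spin states in optimal time via interaction with ancillary spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancillary spins can drive a large spin ensemble from a spin coherent state to a non-classical state. For a few particular states, $N_B$ ancillas have been found to do this $N_B$ times faster than one. We prove that, with fast local rotations, this speed-up holds for every symmetric state of $N_A$ spins. For exchange coupling $\lambda$ and $N_B\le N_A^{1-\delta}$, every such state can be prepared from a product state, with polynomially small error, in time $C_0/(\lambda N_B)$, where $C_0$ is an absolute constant. A matching speed limit holds for every state with macroscopic spin fluctuations. For two-component cat states we also find the exact leading constant. In particular, as $N_B$ grows, the minimal time for a GHZ state is $(1+o(1))\pi/(2\lambda N_B)$.

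## 1. Introduction

Cat states, squeezed states and Dicke states of many spins test quantum mechanics at large scales and are resources for metrology. They are also fragile, so the time needed to generate them matters. When the spins of an ensemble do not interact with each other, the entanglement must come from an ancillary system. It is then natural to ask how much time a larger ancillary system can save.

Dooley, Joo, Proctor and Spiller [1] studied the free evolution of $N_A$ spins coupled to $N_B\ll N_A$ ancillas by an exchange interaction of strength $\lambda$. They found cat, squeezed and multiple cat states, each generated $N_B$ times faster than with one ancilla. One of their schemes needs ancillas that are already in a GHZ state. From a product state, an ansatz and numerics give a GHZ state at time $\pi N_A/(2\lambda N_B)$.

Control pulses allow more. The method of Law and Eberly [2] reaches any symmetric state with one ancilla in a time of order $1/\lambda$. Constructions with number-dependent phase gates use a number of gates linear in the dimension for general states [3], and fewer for special ones [4]. Zhou and Lucas [5] prepare multiple cat states of an oscillator with one qubit, in a time of optimal order.

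For programmable all-to-all couplings of $N$ qubits, Shou, Mooney, Upadhyaya and Gorshkov [6] proved that GHZ encoding is possible in time $O(\log N/N)$, following Yin [7]. Yin [8] also obtained time $N^{-1+\delta}$ for GHZ and W states using many-body couplings, and a speed-up of nearly $\sqrt N$ for general circuits. None of these results gives the dependence on $N_B$ for a general target.

Here we add fast local rotations to the model of [1] and show that the worst-case preparation time is $\Theta(1/(\lambda N_B))$ for $N_B\le N_A^{1-\delta}$. In scaling, this gains a factor $N_B$ over [2] for arbitrary states, and a factor $N_A$ over [1] for GHZ and multiple cat states. With $N_B=N_A^{1-\delta}$, it extends the time scale $N^{-1+\delta}$ to all symmetric states, using only fixed two-body couplings.

The construction draws on several known ideas: quantum signal processing [9,10], parallel table lookup [11], Nazarov's solution of the coefficient problem [12], and state synthesis from few oracle queries [13]. Amplifying one spin by an echo and then copying it by signal processing is the strategy of [6], building on [7,14]. We need a version that works while the ensemble holds an arbitrary state.

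Section 2 defines the model and states the results. Section 3 derives them, assuming a fast fan-out gate among the ancillas. Section 4 implements that gate, and Section 5 gives a summary.

## 2. Spin Hamiltonian model

System $A$ consists of $N=N_A$ spins with total spin $\mathbf J$. We work in its symmetric subspace, with Dicke states $|n\rangle$, $0\le n\le N$, and
$$\hat n=J^z+N/2,\qquad J^+|n\rangle=w_n|n+1\rangle,\qquad w_n=\sqrt{(n+1)(N-n)}.$$
System $B$ consists of $N_B$ ancillas $\mathbf s_j=\boldsymbol\sigma_j/2$. We read $\downarrow$ as the bit 0 and $\uparrow$ as the bit 1. The resonant Hamiltonian of [1] is
$$H=\lambda(J_A^+J_B^-+J_A^-J_B^+)=2\lambda\sum_j(J^xs_j^x+J^ys_j^y).\tag{1}$$

A *protocol* starts with all spins down. It alternates evolution under $H$ with instantaneous pulses, which rotate $A$ collectively and the ancillas individually. There are no measurements. Its duration $T$ is the total time spent under $H$. Its error is the norm distance from the target, up to a global phase.

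Fix $0<\delta\le1/4$, and put $L=\lceil12/\delta\rceil$ and $\eta=1/L$. Throughout, $N$ is large. Implied constants and the exponent $c>0$ may depend on $\delta$.

**Result 1 (arbitrary states).** There is an absolute constant $C_0$ with the following property. If $1\le N_B\le N^{1-\delta}$, then for every symmetric state $|\psi\rangle$ some protocol prepares $|\psi\rangle_A|\downarrow\cdots\downarrow\rangle_B$ with error $O(N^{-c})$ in time
$$T\le \frac{C_0}{\lambda N_B}.$$

**Result 2 (speed limit).** For every protocol there is an axis $\mathbf e$ such that the final state obeys, for all $\vartheta$,
$$\|\Pi_\vartheta\Psi(T)\|\le C\exp\!\big[-\sqrt N(\vartheta-\lambda N_BT)\big].\tag{2}$$
Here $C$ is absolute, and $\Pi_\vartheta$ projects onto the Dicke states with $n$ spins opposite to $\mathbf e$ for which $\theta_n=2\arcsin\sqrt{n/N}\ge\vartheta$. The bound holds for all $N_B$, even if arbitrary joint unitaries on the ancillas are free.

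**Result 3 (cat states).** Fix longitudes $-R=\varphi_1<\dots<\varphi_q=R$, with $0<R<\pi$. Let $|\varphi_k\rangle$ be the corresponding equatorial spin coherent states, and consider
$$\sum_{k=1}^q z_k|\varphi_k\rangle_A|b_k\rangle_B,\tag{3}$$
where the $|z_k|>0$ are fixed, $\sum|z_k|^2=1$, and the $|b_k\rangle$ are any product states. If $N_B\to\infty$ with $N_B\le N^{1-\delta}$, this state can be prepared with vanishing error in time $(R+o(1))/(\lambda N_B)$. For $R\le\pi/2$ the constant $R$ is optimal.

Two tools are used repeatedly.

**Ising coupling.** Conjugating ancilla $j$ by its Pauli matrices changes the signs of its two terms in (1) independently. By the Lie–Trotter formula and further pulses, we can therefore evolve at full speed under
$$2\lambda(\mathbf e\cdot\mathbf J)\sum_j\mathbf v_j\cdot\mathbf s_j,\qquad|\mathbf e|=1,\quad|\mathbf v_j|\le1.\tag{4}$$
We can also decouple chosen ancillas from (1), or reverse its sign. The Trotter error can be made arbitrarily small at fixed duration, so we omit it.

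**Signal processing.** Let $p(\phi)$ be a trigonometric polynomial of degree at most $r$ with $|p|\le1$. The Fejér–Riesz theorem completes it to an $SU(2)$-valued trigonometric polynomial $U(\phi)$ of degree at most $r$, with $\langle\uparrow|U|\uparrow\rangle=p$. Haah's decomposition theorem [10] states that every such $U$ factorises as
$$U(\phi)=U_0\prod_{i=1}^{2r}e^{-i\phi\,\mathbf v_i\cdot\mathbf s},$$
with $U_0\in SU(2)$ and unit vectors $\mathbf v_i$. We call each factor a *step*. The signal $\phi$ may be an operator on other spins.

Since $\|U-e^{i\alpha\sigma^z}\|^2\le2|p-e^{i\alpha}|$, we obtain two facts.

* **(S1)** Arbitrary rotations $e^{i\alpha_h\sigma^z}$ can be prescribed exactly at $M$ signal values $\phi_h$ spaced by $2\pi/M$, using $2(M-1)$ steps. Take $p=\sum_he^{i\alpha_h}F(\phi-\phi_h)$ with $F(x)=[\sin(Mx/2)/(M\sin(x/2))]^2$. This interpolates the values, and $|p|\le1$ because these translates of $F$ sum to 1.
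* **(S2)** Let $\alpha(\phi)$ be smooth and $2\pi$-periodic, with $a$-th derivative $O_a(\tau^{-a})$, where $1/N\le\tau\le1$. Then $e^{i\alpha(\phi)\sigma^z}$ can be realised with error $N^{-10}$ in $O(N^\eta/\tau)$ steps. The Fourier coefficients of $e^{i\alpha}$ are $O_a(|\tau l|^{-a})$ for every $a$. So we may truncate at degree $N^\eta/\tau$ and rescale slightly to make $|p|\le1$.

Pulses replace $\sigma^z$ by any other axis.

## 3. Generation of non-classical states

### 3.1. Spreading of a spin coherent state

We prove Result 2 with an exponential weight, in the manner of Combes and Thomas [15]. In the frame that undoes the pulses, the Hamiltonian is
$$H(t)=2\lambda\,\mathbf J\cdot\mathbf S(t)=\lambda(J^+S^-+J^-S^+)+2\lambda J^zS^z.$$
Here $\mathbf S(t)$ acts on $B$, and $\|\mathbf u\cdot\mathbf S\|\le N_B/2$ for every real unit vector $\mathbf u$.

Define a diagonal operator $G$ on $A$ by $G_0=0$ and $G_{n+1}-G_n=\operatorname{arsinh}(\sqrt N/w_n)$. With $E=\sum_{n<N}|n+1\rangle\langle n|$,
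$$e^GHe^{-G}-e^{-G}He^G=2\lambda\sqrt N\,(ES^--E^\dagger S^+).$$
The operator $E$ is a compression of the two-sided shift. Diagonalising that shift gives
$$\|ES^--E^\dagger S^+\|\le\max_\varphi\|e^{i\varphi}S^--e^{-i\varphi}S^+\|\le N_B.$$
Differentiating $\|e^G\Psi(t)\|^2$ therefore yields $\|e^G\Psi(T)\|\le e^{\sqrt N\lambda N_BT}$.

Now $|\operatorname{arsinh}x-x|\le x^3/6$, and $N/w_n^2\le2/\min(n+1,N-n)$. So the cubic corrections to $G_n$ have a bounded sum. Comparison with an integral gives $\sum_{l<n}w_l^{-1}=\theta_n+O(N^{-1/2})$. Hence $G_n=\sqrt N\theta_n+O(1)$. This proves (2), with $\mathbf e$ the image of the initial spin direction under the pulses.

If $\lambda N_BT\le\pi/2$, Eq. (2) implies $|\langle\mathbf J\rangle|\ge\frac N2(\cos(\lambda N_BT)-o(1))$. The three variances of $\mathbf J$ sum to $\frac N2(\frac N2+1)-|\langle\mathbf J\rangle|^2$. Preparing, with vanishing error, a state of variance at least $vN^2/4$ along some axis thus requires
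$$\lambda N_BT\ge\arcsin\sqrt v-o(1).\tag{5}$$
So Result 1 has the optimal order for each such state. Examples are macroscopic cat states, Dicke states of fixed filling $0<n/N<1$, and Heisenberg-limited squeezed states.

### 3.2. Arbitrary states from a fixed number of phase gates

Set aside two ancillas as flags. A *phase gate* multiplies $|n\rangle$ by an arbitrary phase $e^{i\alpha_n}$ when the flags have prescribed values, and otherwise does nothing. We show that pulses and an absolute number of phase gates prepare any $|\psi\rangle$ with error $O(N^{-1/8})$.

**Mixing by rotations.** Let $d=N+1$, $Y=e^{-i\pi J^y/2}$ and $\Lambda_{mk}=|Y_{mk}|^2$. The matrix $\Lambda$ represents the map $X\mapsto\operatorname{diag}(YXY^\dagger)$ on diagonal matrices.

Let $T_{\ell\mu}$, $0\le\ell\le N$, be the orthonormal spherical tensor operators. The diagonals $t_\ell$ of $T_{\ell0}$ form an orthonormal eigenbasis of $\Lambda$. The eigenvalues are the Legendre values $P_\ell(0)$, which vanish for odd $\ell$ and obey $|P_{2i}(0)|\le(\pi i)^{-1/2}$.

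Rotational invariance gives $\sum_\mu T_{\ell\mu}^\dagger T_{\ell\mu}=(2\ell+1)/d$. Hence $t_\ell(k)^2\le(2\ell+1)/d$, while $\sum_\ell t_\ell(k)^2=1$. It follows that, for every $k$,
$$d\sum_m\Big((\Lambda^3)_{mk}-\frac1d\Big)^2\le\sum_{i\ge1}\frac{4i+1}{(\pi i)^3}<0.26,\tag{6}$$
$$\sum_m(\Lambda^a)_{mk}^2=\sum_\ell P_\ell(0)^{2a}t_\ell(k)^2=O(d^{-1/2})\qquad(a\ge1).\tag{7}$$
For (7), split the sum at $\ell=\sqrt d$. By (6), each column of $\Lambda^3$ is within $\ell^1$ distance $0.51$ of the uniform distribution.

**Random phases.** Let $V=YZ_2YZ_1Y$, where $Z_1,Z_2$ are diagonal with independent uniform phases. Let $V'$ be an independent copy of $V$, and set
$$\chi=V'|0\rangle,\qquad\beta_k=\sum_m|V_{mk}||\chi_m|.$$
Write $u^{(1)}=Y|k\rangle$ and $u^{(a+1)}=YZ_au^{(a)}$. For independent uniform phases $\omega_m$ we have $\mathbb E|\sum\omega_mx_m|^4\le2(\sum|x_m|^2)^2$. Induction with Minkowski's inequality then gives
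$$\mathbb E|u_m^{(a)}|^2=(\Lambda^a)_{mk},\qquad\mathbb E|u_m^{(a)}|^4\le2^{a-1}(\Lambda^a)_{mk}^2.\tag{8}$$
By Hölder's inequality, $\mathbb E|V_{mk}|\ge\frac12\sqrt{(\Lambda^3)_{mk}}$. Therefore
$$\mathbb E\beta_k\ge\tfrac14\sum_m\min\{(\Lambda^3)_{mk},(\Lambda^3)_{m0}\}\ge\tfrac14(1-0.51)>0.12.$$

Next, $\beta_k$ is the maximum of $\operatorname{Re}\langle x|V|k\rangle$ over unit vectors $x$ with $|x_m|=|\chi_m|$. Its derivative in the $m$-th phase of $Z_a$ is thus at most $|x'_m||u^{(a)}_m|$, where the unit vector $x'$ is the maximiser propagated back to that layer. So its squared gradient in $Z_a$ is at most $\|u^{(a)}\|_\infty^2$. By (7) and (8),
$$\mathbb E\|u^{(a)}\|_\infty^2\le\Big(\mathbb E\sum_m|u_m^{(a)}|^4\Big)^{1/2}=O(d^{-1/4}).$$
The same argument applies to the phases of $V'$. The Poincaré inequality on the torus of phases gives $\operatorname{Var}\beta_k=O(d^{-1/4})$. Hence $\Pr(\beta_k<0.1)=O(d^{-1/4})$.

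We may therefore fix $V,V'$ so that the indices with $\beta_k<0.1$ carry weight $O(d^{-1/4})$ in $\psi$. Deleting them and normalising gives a state $\psi'$ within $O(N^{-1/8})$ of $\psi$.

**Dominating the amplitudes.** We now use a weighted form of the sign-flipping argument of Bang and Nazarov [12]. Among the unit vectors $y=\sum_k\epsilon_k|\psi'_k|V|k\rangle$ with $\epsilon_k=\pm1$, choose one that maximises
$$\Phi(y)=\sum_m|\chi_m|\rho_m,\qquad\rho_m=\sqrt{|\chi_m|^2+|y_m|^2}.$$
Indices with $\chi_m=0$ are omitted. The gradient $f$ of $\Phi$ has entries $f_m=|\chi_m|y_m/\rho_m$, so $|f_m|\le|\chi_m|$.

Fix $k$ with $\psi'_k\ne0$ and put $v=V|k\rangle$. Flipping $\epsilon_k$ moves $y$ by $-2\epsilon_k|\psi_k'|v$, along a segment on which $\|y\|\le1$. On that segment, the second derivative of $\Phi$ in the direction $v$ is at least
$$Q=\sum_m|\chi_m|^3|v_m|^2\rho_m^{-3}.$$
Hölder's inequality with exponents $3,6,2$ gives
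$$0.1\le\sum_m|\chi_m||v_m|\le Q^{1/3}\|v\|^{1/3}\|\rho\|\le\sqrt2\,Q^{1/3},$$
so $Q>1/3000$. The flip cannot increase $\Phi$, and Taylor's formula gives
$$0\ge-2|\psi'_k||\langle v|f\rangle|+2|\psi'_k|^2/3000.$$
Thus $|(V^\dagger f)_k|\ge|\psi'_k|/3000$ for every $k$. Consequently there are diagonal matrices $D,D'$ of norm at most 1 with $f=D\chi$ and
$$D'V^\dagger DV'|0\rangle=\sin(\pi/9602)\,\psi',\tag{9}$$
because $\sin(\pi/9602)<1/3000$.

**Amplification.** Each of $D,D'$ is the average of two diagonal unitaries. We apply it by controlling those unitaries on a flag, between two Hadamard pulses. This gives a circuit of pulses and phase gates whose component with flags $00$ is (9).

Exactly 2400 rounds of amplitude amplification [16] raise that amplitude to $\sin(4801\pi/9602)=1$. The two reflections needed, about flags $00$ and about $|0\rangle|00\rangle$, are themselves phase gates.

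### 3.3. Phase gates from parallel ancillas

We use the following fact, which is proved in Section 4.

**(F) Fan-out.** Let $N_B\le N^{1-\delta}$. Reserve at most $1+N_B/\ln N$ ancillas as work spins, in the state $\downarrow$. Choose a control ancilla and rotations $u_j\in SU(2)$ of other non-work ancillas. On any *given* state of $A$ and the non-work ancillas, the gate
$$|0\rangle\langle0|\otimes1+|1\rangle\langle1|\otimes\bigotimes_ju_j$$
can be applied with error $O(N^{-c})$ in time $O(N^{-c}/(\lambda N_B))$. The gate acts as the identity on $A$ and on the work spins.

Our circuits contain $O(\ln^2N)$ fan-out gates. We adapt each one to its ideal input state, so the errors add. After $c$ is reduced, their total error and duration obey the same bounds.

Suppose first that $N_B\ge32$. Let $K=2^k$ be the power of two with $N_B/4<K\le N_B/2$. We use $K$ *table* spins, labelled $0,\dots,K-1$, and $k$ *address* spins. For large $N$ this leaves room for the flags and work spins. The idea is that table spin $j$ stores only the phases with $n\equiv j\pmod K$.

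**Address.** We compute $\hat n\bmod K$ by exact phase estimation [17]. Prepare each address bit $b_l$ in $|+\rangle$ and apply $\exp(2\pi i\,b_l\hat n/2^l)$, for $l=1,\dots,k$.

To do this, fan $b_l$ out to the table spins, so that their total $z$ spin is $K(b_l-\frac12)$. Evolve under (4) for a time $\pi2^{-l}/(\lambda K)$, and undo the fan-out. Pulses remove the remaining one-body terms. These times sum to less than $\pi/(\lambda K)$. An inverse Fourier transform, made of $O(k^2)$ fan-out gates and pulses, leaves $\hat n\bmod K$ in the address.

**Table.** Let $M=\lceil(N+1)/K\rceil$, and take the signal $\phi=2\pi\hat n/(KM)$. Within one residue class of $n$, its values are spaced by $2\pi/M$. By (S1), table spin $j$ can undergo a rotation $U_j(\hat n)$ with
$$U_j(n)=e^{-i\alpha_n\sigma^z/2}\quad\text{for all }n\equiv j\pmod K.$$
We need no information about $U_j(n)$ for other $n$.

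By (4), all table spins perform their steps simultaneously, and each step takes time $\pi/(\lambda KM)$. So $U=\bigotimes_jU_j(\hat n)$ takes time at most $2\pi/(\lambda K)$.

**Selection.** Let $X$ apply $i\sigma^x$ to table spin $j$ if the address is $j$ and the flags have their prescribed values, and do nothing otherwise.

To construct it, let $h_j\in\{0,\dots,k+2\}$ count the address and flag bits that violate this condition. A step with signal $2\pi h_j/(k+3)$ on every table spin $j$ consists of $k+2$ fan-out gates and pulses. By (S1), $2(k+2)$ such steps give exactly $i\sigma^x$ when $h_j=0$ and the identity otherwise.

Now apply $X^{-1}U^{-1}XU$. On an unselected spin the factors cancel. On the selected spin they give
$$\sigma^xe^{i\alpha_n\sigma^z/2}\sigma^xe^{-i\alpha_n\sigma^z/2}=e^{-i\alpha_n\sigma^z},$$
which multiplies $|\downarrow\rangle$ by $e^{i\alpha_n}$. Erasing the address completes the phase gate. Its duration is at most
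$$\frac{6\pi}{\lambda K}+o\Big(\frac1{\lambda N_B}\Big)\le\frac{24\pi+o(1)}{\lambda N_B}.$$
Together with Section 3.2, this proves Result 1 for $N_B\ge32$.

For $N_B<32$ we use one ancilla and follow Law and Eberly [2], working backwards from the target. Let $n$ be the highest occupied level of $A$. Rotate the ancilla so that $|n,\uparrow\rangle$ is empty. A $z$ pulse, followed by exchange for a time at most $\pi/(2\lambda w_{n-1})$, then empties $|n,\downarrow\rangle$. Since $\sum w_n^{-1}\le\pi$, reaching $n=0$ takes at most $\pi^2/(2\lambda)\le16\pi^2/(\lambda N_B)$. Reversing the sequence completes the proof of Result 1.

### 3.4. Spin cat states and multiple cat states

For the state (3), start $A$ at longitude 0. A ladder of controlled rotations, each an instance of (F), prepares $q-1$ ancillas in the state $\sum_kz_k|1^{k-1}0^{q-k}\rangle$. The other non-work ancillas number $N'=(1-o(1))N_B$.

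For each $j<q$, fan bit $j$ out to these $N'$ spins. Use (4) to rotate $A$ about $z$ by $\pm(\varphi_{j+1}-\varphi_j)/2$, with the plus sign when the bit is 1. Then undo the fan-out. The angular speed is $\lambda N'$, so the rotations take a total time $R/(\lambda N')$. Branch $k$ arrives at longitude
$$\tfrac12(\varphi_k-\varphi_1)-\tfrac12(\varphi_q-\varphi_k)=\varphi_k.$$

The ancillas are now in a product state in each branch. Choose an axis $\mathbf e$ on which the $q$ directions have distinct projections. The signal $2\mathbf e\cdot\mathbf J/N$ then identifies the branch, with exponentially small error.

Three uses of (S2), one for each Euler angle, turn the ancillas into $|b_k\rangle$. This takes time $O(N^{\eta-1}/\lambda)=o(1/(\lambda N_B))$. Any known branch phases are compensated in the initial $z_k$.

Conversely, let $R\le\pi/2$. Every axis $\mathbf e$ makes an angle of at least $R$ with one of the two extreme components, say component $k$. Its number of spins opposite to $\mathbf e$ is binomial, and the components are asymptotically orthogonal. So $\Pi_{R-\varepsilon}$ applied to the target has norm at least $|z_k|-o(1)$, for each fixed $\varepsilon>0$. Eq. (2) forces $\lambda N_BT\ge R-o(1)$, which completes Result 3.

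In particular, the GHZ state of all $N_A+N_B$ spins has minimal preparation time
$$T_{\rm GHZ}=(1+o(1))\,\frac{\pi}{2\lambda N_B}.$$
This is shorter than the free evolution time in [1] by the factor $N_A$.

The multiple cat states of [1] have $q$ equally spaced components. Every axis is at least $\pi/2$ from one of them. Up to $o(1)$, their minimal time therefore satisfies $\pi/2\le\lambda N_BT\le\pi(1-1/q)$.

## 4. Implementation of the fan-out gate

The ancillas interact only through $A$, whose state must be preserved. We first obtain a coupling between ancillas whose strength depends on the state of $A$. We then remove that dependence by signal processing.

### 4.1. Coupling ancillas through the ensemble

Fix an axis $\mathbf e$ and let $\mu=2\mathbf e\cdot\mathbf J/N$. Let $S_1,S_2$ be sums of terms $\mathbf v_j\cdot\mathbf s_j$, with $|\mathbf v_j|\le1$, over two disjoint sets of ancillas. We claim that for $0<\kappa\le8N/N_B^2$ the gate
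$$\mathcal G(\kappa)=\exp(-i\kappa\mu S_1S_2)\quad\text{takes time}\quad O\big(N^\eta\sqrt{\kappa/N}/\lambda\big),\tag{10}$$
with operator-norm error $O(N^{-9})$. This is a geometric phase gate of the Mølmer–Sørensen type [18].

To see this, apply (S2) to every spin of $A$, with signals
$$\phi_\pm=\sqrt{\kappa/2N}\,(S_1\pm S_2).$$
These lie in $[-1,1]$. Each step has the form (4) and lasts $\sqrt{\kappa/2N}/(2\lambda)$. Taking $\alpha(\phi)=\mp\phi^2/2$ on $[-1,1]$, extended smoothly, gives $\exp(\mp i\phi_\pm^2\,\mathbf e\cdot\mathbf J)$. The product of these two gates is (10). Its error will be negligible below.

The coupling is weak when $\mu$ is near 0. By Schur's lemma, the projector onto $|\mu|<\gamma$, averaged over $\mathbf e$, is a multiple of the identity, and the multiple is at most $\gamma+1/N$. So for any given input and any $\gamma\ge1/N$, some axis puts weight at most $2\gamma$ in this region. This is the only place where the input state enters.

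At a cost $O(\sqrt\gamma)$ in error, we now assume $|\mu|\ge\gamma$. All the ideal gates below commute with $\mu$, so we treat it as a number.

One work spin is turned up. Adding its $s^z$ to that of the control gives an allowed operator $S_1=b$, whose eigenvalues 0 and 1 are the control bit.

Suppose we have a signal $\phi$ satisfying
$$|\phi|\le\tau\ \text{ if }b=0,\qquad2\tau\le|\phi|\le1\ \text{ if }b=1.\tag{11}$$
Then (S2), with a smooth threshold function, applies the identity in the first case and $u_j$ in the second. It uses $O(N^\eta/\tau)$ steps, performed on all targets simultaneously.

If $N_B\le N^{1/4}$, take $\gamma=N^{-1/16}$, $\tau=\gamma/2$ and $\phi=\mu b$. Each step is a gate $\mathcal G(1)$. The total time is
$$O(N^{2\eta+1/16-1/2}/\lambda)=O(N^{-1/8}/(\lambda N_B)).$$
This proves (F) in that range.

### 4.2. Amplifying the control spin

For $N_B>N^{1/4}$ we first amplify the control. Take $L$ groups of $m=\lfloor N_B/(L\ln N)\rfloor$ work spins, all turned up, with total spins $\mathbf S_1,\dots,\mathbf S_L$. Define
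$$X_l=S_l^x/\sqrt m,\qquad g=m^{1/(2L)},\qquad\gamma=g^{-1/(16L)},\qquad h=\mu g.$$
Then $N^{\eta/10}\le g\le N^{\eta/2}$ and $g^{15/16}\le|h|\le g$. Every gate used below has $\kappa\le2g^{3/2}/m$, which is within the range of (10).

Let $W$ apply $\exp(-2ig\mu S_l^xS_{l+1}^y/m)$ for $l=1,\dots,L-1$, in that order. Gate $l$ rotates group $l+1$ by an angle determined by $X_l$. Hence $W$ commutes with $X_1$, and after $W$ the commuting observables $X_l$ are distributed as a Markov chain:
$$X_{l+1}=\tfrac{\sqrt m}{2}\sin\!\big(2hX_l/\sqrt m\big)+\xi_l.$$
Given $X_l$, the variable $\xi_l$ is a centred binomial variable divided by $\sqrt m$. Writing $\|\cdot\|_r$ for the $r$-th moment norm, we have $\|\xi_l\|_6=O(1)$.

Suppose group 1 starts with $\|X_1\|_6\le\sigma$, where $\sigma\ge1$. The bound $|\sin x|\le|x|$ gives $\|X_l\|_6=O(\sigma|h|^{l-1})$. Also,
$$|X_{l+1}-hX_l|\le|hX_l|^3/m+|\xi_l|.$$
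Divide by $h^l$ and sum over $l$, using $m=g^{2L}$. For $\tilde X=X_L/h^{L-1}$, this gives
$$\|\tilde X-X_1\|_2=O\big(\sigma^3g^{-2}+g^{-15/16}\big).\tag{12}$$

The amplifier has two stages.

**Echo.** Apply $W$, then $\mathcal G(2g^{3/2}/m)$ between $b$ and $S_L^x$, then $W^{-1}$. The middle gate equals
$$e^{-2i\nu b\tilde X},\qquad\nu=\mu^Lg^{1/2}.$$
By (12) with $\sigma=O(1)$, replacing $\tilde X$ by $X_1$ changes the state by $O(|\nu|g^{-15/16})=O(g^{-7/16})$. After this replacement, $W$ and $W^{-1}$ cancel.

The net effect is to tilt group 1 by the angle $2\nu b/\sqrt m$, leaving the other groups up. A $\pi/2$ pulse about $z$ turns the tilt towards $x$. Then $\|X_1-\nu b\|_6=O(1)$.

**Readout.** Apply $W$ again. Eq. (12), now with $\sigma=O(g^{1/2})$, gives $\|\tilde X-\nu b\|_2=O(1)$. So $|\tilde X-\nu b|\le g^{1/8}$, except with probability $O(g^{-1/4})$.

Use the signal
$$\phi=\mu S_L^x/m=\mu^Lg^{-1}\tilde X,\qquad\tau=g^{-7/8}.$$
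It always obeys $|\phi|\le1/2$. Outside the exceptional event, $b=0$ gives $|\phi|\le\tau$, while $b=1$ gives
$$|\phi|\ge\mu^{2L}g^{-1/2}-\tau\ge g^{-5/8}-\tau\ge2\tau.$$
Thus (11) holds. We rotate the targets using $O(N^\eta g)$ gates $\mathcal G(1/m)$, and then run the amplifier backwards to restore the work spins.

The total error is $O(\sqrt\gamma+g^{-1/8})=O(N^{-c})$. By (10), the total time is
$$O\Big(\frac{N^{2\eta}g}{\lambda\sqrt{mN}}\Big)=O\Big(\frac{N^{3\eta}}{\lambda\sqrt{NN_B}}\Big)=O\Big(\frac{N^{-\delta/4}}{\lambda N_B}\Big).$$
This completes the proof of (F), and hence of Results 1 and 3.

## 5. Summary and remarks

The $N_B$-fold speed-up found in [1] for particular states extends, with local pulses, to every symmetric state. For $N_B\le N_A^{1-\delta}$ the worst-case time is $\Theta(1/(\lambda N_B))$, with no logarithmic factor. The speed limit shows that supplying entangled ancillas cannot improve this order. It is attained, including its constant, by two-component cat states.

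Unlike the free evolution of [1], these protocols need fast pulses and individually addressed ancillas. We have counted interaction time only, and have not bounded the number of pulses or included noise. The results are asymptotic. Our value of $C_0$ is about $10^7$ and has not been optimised, and Section 3.2 proves that suitable phases exist without giving an efficient way to find them. Result 3 does not use that section and does not involve $C_0$.

The exact constant for equally spaced cat states with three or more components remains open. So does the time for general states when $N_B=N_A^{1-o(1)}$. When $N_B$ is comparable to $N_A$, a logarithmic factor is known to be necessary for GHZ encoding [6,7].

## References

[1] S. Dooley, J. Joo, T. Proctor and T. P. Spiller, arXiv:1406.6036.

[2] C. K. Law and J. H. Eberly, Phys. Rev. Lett. 76, 1055 (1996).

[3] S. Krastanov et al., arXiv:1502.08015.

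[4] T. Roy, arXiv:2608.23389.

[5] S. Zhou and A. Lucas, arXiv:2608.07696.

[6] L. Shou, T. C. Mooney, T. Upadhyaya and A. V. Gorshkov, arXiv:2608.26241.

[7] C. Yin, arXiv:2406.10336.

[8] C. Yin, arXiv:2509.25345.

[9] G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X 6, 041067 (2016).

[10] J. Haah, Quantum 3, 190 (2019).

[11] G. H. Low, V. Kliuchnikov and L. Schaeffer, Quantum 8, 1375 (2024).

[12] F. L. Nazarov, St. Petersburg Math. J. 9, 407 (1998).

[13] G. Rosenthal, "Efficient quantum state synthesis with one query", Proc. SODA (2024).

[14] E. Davis, G. Bentsen and M. Schleier-Smith, Phys. Rev. Lett. 116, 053601 (2016).

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. 34, 251 (1973).

[16] G. Brassard, P. Høyer, M. Mosca and A. Tapp, Contemp. Math. 305, 53 (2002).

[17] R. Cleve, A. Ekert, C. Macchiavello and M. Mosca, Proc. R. Soc. Lond. A 454, 339 (1998).

[18] A. Sørensen and K. Mølmer, Phys. Rev. Lett. 82, 1971 (1999).
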